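\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=red}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\coend}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\id}{\mathrm{id}}
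\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\rmt}{\mathrm{t}}
\newcommand{\TQFT}{\mathrm{V}'_{\calC}}
\newcommand{\Inv}{\mathrm{L}'_{\calC}}
\newcommand{\spX}{\mathrm{X}'_{g,\underline{V}}}
\newcommand{\spL}{\mathrm{L}_{g,\underline{V}}}
\newcommand{\MCG}{\mathrm{Mod}(\Sigma_g,P_{\underline{V}})}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\repX}{\overline{\rho}_{\mathrm{X}}}
\newcommand{\repL}{\overline{\rho}_{\mathrm{L}}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\begin{document}

\raggedbottom

\title[Lyubashenko's Representations From a Heegaard Splitting]{Lyubashenko's Mapping Class Group Representations From a Heegaard Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 De Renzi, Gainutdinov, Geer, Patureau-Mirand, and Runkel proved that the Topological Quantum Field Theory (TQFT) they attach to a possibly non-semisimple modular category recovers Lyubashenko's projective representations of mapping class groups. We give a short proof of their theorem, for every genus and all labels, and with the same intertwiner. It consists in evaluating one graph in the 3-sphere, with and without a twist. Lyubashenko's S-transformation enters as the pairing between the two sides of a Heegaard splitting, so the corresponding generator never has to be computed.
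\end{abstract}

\maketitle
\setcounter{tocdepth}{2}

\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of \cite{DGGPR20}, which identifies two families of projective representations of mapping class groups built from a modular category $\calC$. One family is topological and the other is defined by formulas. We show that these formulas can be read off from a single picture.

\subsection{Background}

In \cite{L94,L96}, Lyubashenko obtained projective representations of mapping class groups from modular categories without assuming semisimplicity. He assigned an operator to each generator, and then checked relations. Much later, De Renzi, Gainutdinov, Geer, Patureau-Mirand, and Runkel used modified traces to construct a TQFT from the same input \cite{DGGPR19}, and they showed in \cite{DGGPR20} that its mapping cylinders reproduce Lyubashenko's operators.

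This comparison has since been placed in wider frameworks. Hofer and Runkel extract a whole modular functor from the TQFT \cite{HR24}, and De Renzi constructs an extended TQFT containing both this theory and the one of Kerler and Lyubashenko \cite{D26}. In a different direction, M\"uller and Woike describe the restriction of Lyubashenko's representations to handlebody groups in terms of cyclic operads \cite{MW20}, and Brochier and Woike use factorization homology to prove that a modular functor is determined by its genus zero part \cite{BW22}. These works have broader aims and rely on 2-categorical constructions. The most direct proof of the comparison that we know of is still the original one.

\subsection{Main result}

Let $\Sigma_g$ be a closed connected surface of genus $g$, let $P_{\underline{V}} \subset \Sigma_g$ consist of $m$ positive framed points with labels $\underline{V} = (V_1,\ldots,V_m) \in \calC^{\times m}$, and let $\MCG$ be the group of isotopy classes of diffeomorphisms respecting these decorations. Write $V := V_1 \otimes \ldots \otimes V_m$, denote by $\coend$ the coend of $\calC$, and set
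\[
 \spX := \calC(V \otimes \coend^{\otimes g},\one), \qquad
 \spL := \calC(V,\coend^{\otimes g}).
\]
The first space is a model for the state space of the contravariant TQFT of \cite{DGGPR19}, and the second is Lyubashenko's. The two constructions yield homomorphisms
\[
 \repX : \MCG \to \PGL(\spX), \qquad \repL : \MCG \to \PGL(\spL).
\]
They are recalled in Section~\ref{S:representations}, together with the linear isomorphism $\phi : \spX \to \spL$ given by the Radford copairing of $\coend$.

\begin{theorem}[{\cite[Thms.~1.2 \& 4.4]{DGGPR20}}]\label{T:main}
 For every modular category $\calC$, all $g,m \geq 0$, and every $\underline{V} \in \calC^{\times m}$, the map $\phi$ is an equivalence of projective representations from $\repX$ to $\repL$.
\end{theorem}

The proof is found in Section~\ref{S:equivalence}, and runs as follows. Embed $\Sigma_g$ in $S^3$ as a Heegaard surface, draw a state in one handlebody, and test it against graphs in the other. The outcome is $\phi$ of the state, followed by one S-transformation $\calS$ for each handle. Now $\MCG$ is generated by framed braids and by Dehn twists whose curves bound discs on one side or the other. Such a Dehn twist leaves the manifold $S^3$ unchanged, and merely twists the strands that cross the disc. Depending on the side, this happens just before or just after $\calS$, and in both cases Lyubashenko's operator results.

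\begin{remark} ~
 \begin{enumerate}
  \item The original proof converts Dehn twists into red curve operators \cite[Lem.~3.2]{DGGPR20}, evaluates these on $\spX$ in four skein computations \cite[Prop.~3.3]{DGGPR20}, and moves the results to $\spL$ by four identities for the Radford copairing \cite[Lem.~4.3]{DGGPR20}. Its hardest case is the generator $S_j$, which involves three surgery curves and a non-local slide. All of this is replaced here by Proposition~\ref{P:pairing}. We never slide an edge over a red component, and we evaluate the 3-manifold invariant only on $S^3$. No statement proved in \cite{DGGPR20} is used.
  \item The idea of letting each generator act on whichever handlebody it extends over is due to Roberts, who applied it to the Kauffman bracket \cite{R94}, see also \cite{MR95}. A related comparison of two solid tori appears in \cite{BW22}. Drawing $\calS$ as a clasp goes back to Lyubashenko \cite{L94}. From \cite{DGGPR20} we take the conventions, the map $\phi$, and the practice of reading equations for $\coend$ on red strands. The observation that a Dehn twist along the boundary of a disc twists the strands through it is used there as well.
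 \end{enumerate}
\end{remark}

\subsection*{Conventions}

We work over an algebraically closed field $\Bbbk$ of arbitrary characteristic. The category $\calC$ is modular, that is, it is a finite ribbon category with no transparent objects besides direct sums of copies of $\one$. We take its pivotal structure to be strict. Manifolds are oriented, and diffeomorphisms respect orientations. Diagrams are read upwards and carry the blackboard framing.

\section{Modular categories and their TQFTs}\label{S:TQFT}

In this section we collect the definitions and the standard facts on which the statement and the proof rest. A full treatment can be found in \cite{DGGPR19}.

\subsection{Algebraic data}\label{SS:algebra}

We write $c$ for the braiding of $\calC$ and $\theta$ for its twist, and we write $\ev_X : X^* \otimes X \to \one$ and $\coev_X : \one \to X \otimes X^*$ for left duality morphisms. The \textit{coend} $\coend = \int^{X \in \calC} X^* \otimes X$ comes with a universal dinatural family $i_X : X^* \otimes X \to \coend$. It is a Hopf algebra in $\calC$, whose coproduct and counit satisfy
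\begin{equation}\label{E:coalgebra}
 \Delta \circ i_X = (i_X \otimes i_X) \circ (\id_{X^*} \otimes \coev_X \otimes \id_X), \qquad
 \epsilon \circ i_X = \ev_X.
\end{equation}
We choose a non-zero integral $\Lambda : \one \to \coend$. Universality defines automorphisms $\Omega$, $\calT$, $\calH$, and $\calH_W$ for $W \in \calC$ by
\begin{align}
 \Omega \circ (i_X \otimes i_Y) &= (i_X \otimes i_Y) \circ \bigl( \id_{X^*} \otimes (c_{Y^*,X} \circ c_{X,Y^*}) \otimes \id_Y \bigr), \label{E:Omega} \\
 \calT \circ i_X &= i_X \circ (\id_{X^*} \otimes \theta_X), \label{E:T} \\
 \calH \circ (i_X \otimes i_Y) &= (i_X \otimes i_Y) \circ (\id_{X^*} \otimes \theta_{X \otimes Y^*} \otimes \id_Y), \label{E:H} \\
 \calH_W \circ (i_X \otimes \id_W) &= (i_X \otimes \id_W) \circ (\id_{X^*} \otimes \theta_{X \otimes W}). \label{E:HW}
\end{align}
The last two are the morphisms $\calH$ and $\calH_{\mathrm{R},W}$ of \cite{DGGPR20}, where the twist of a tensor product is written out as a double braiding and two twists. The \textit{S-transformation} and the \textit{Radford copairing} are
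\begin{equation}\label{E:S}
 \calS := (\epsilon \otimes \id_\coend) \circ \Omega \circ (\id_\coend \otimes \Lambda), \qquad
 \calR := \Delta \circ \Lambda.
\end{equation}
The morphism $\calS$ is invertible \cite{L95}, and the copairing $\calR$ is non-degenerate \cite[Cor.~4.2.13]{KL01}.

Finally, projective objects of $\calC$ carry a \textit{modified trace} $\rmt$ which is non-degenerate: if $Q$ is projective and $h : Q \to W$ is non-zero, then $\rmt_Q(y \circ h) \neq 0$ for some $y : W \to Q$ \cite[Thm.~5.5 \& Cor.~5.6]{GKP18}.

\subsection{Bichrome graphs}\label{SS:bichrome}

A \textit{bichrome graph} is a ribbon graph with blue edges and coupons, labeled in $\calC$, and with unlabeled red edges. Red edges may end on \textit{bichrome coupons}. We need only one kind, which has a downward and an upward red edge at the bottom, in this order, and a blue edge labeled by $\coend$ at the top. Joining the two red edges at every such coupon produces a link, whose components are called \textit{red components}.

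The monoidal functor $F_\Lambda$ of \cite[Sec.~3.1]{DGGPR19} evaluates a graph with $n$ red components as follows. Cut each red component once, and pull its two ends to the bottom, side by side. Label the $k$th component by $X_k \in \calC$ and its bichrome coupons by $i_{X_k}$, and apply the Reshetikhin-Turaev functor $F_\calC$ of \cite{T94}. The result is dinatural in $X_1,\ldots,X_n$, so it induces a morphism with $n$ additional inputs $\coend$. Feed $\Lambda$ into each of them. The outcome does not depend on the choices made.

\begin{remark}\label{R:red}
 Equations \eqref{E:coalgebra}--\eqref{E:HW} may be applied to red strands. More precisely, let two graphs agree outside a ball. Suppose that the ball contains no entire red component of either graph, that the red arcs inside it connect the same pairs of boundary points, and that the two pieces inside it have the same image under $F_\calC$ for every labeling of these arcs. Then both graphs have the same image under $F_\Lambda$. Indeed, cutting and pulling outside the ball gives the same dinatural family for both.
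\end{remark}

\subsection{State spaces and mapping cylinders}\label{SS:TQFT}

A \textit{decorated cobordism} $(M,T,n)$ consists of a 3-dimensional cobordism $M$, a bichrome graph $T \subset M$ ending at the marked points, and an integer $n$. Surfaces carry Lagrangian subspaces of their first homology. Under gluing, the integers add up to a correction which depends on the manifolds and on these subspaces, but not on the graphs.

The invariant $\Inv$ of \cite{DGGPR19} is defined for closed decorated cobordisms having a projective label in each component, and it is linear in the label of every blue coupon. If $T \subset S^3$ has an edge labeled by a projective object $Q$, and if $T_Q$ is obtained by cutting this edge open, then
\begin{equation}\label{E:sphere}
 \Inv(S^3,T,n) = \calD^{-1} \delta^n \, \rmt_Q(F_\Lambda(T_Q))
\end{equation}
for certain fixed constants $\calD,\delta \in \Bbbk^\times$.

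Let $\bSigma$ denote $(\Sigma_g,P_{\underline{V}})$ with any choice of Lagrangian subspace. Consider the vector space freely generated by decorated cobordisms $\bSigma \to \varnothing$ with a projective label in each closed component. A decorated cobordism $\varnothing \to \bSigma$ with a projective label in each component defines a linear form on this space, by gluing and applying $\Inv$. The \textit{state space} $\TQFT(\bSigma)$ is the quotient by the common kernel of these forms. The mapping cylinder $\bbI_f$ of $f \in \MCG$ acts on it by gluing, through an operator $\TQFT(\bbI_f)$, and $f \mapsto \TQFT(\bbI_f)^{-1}$ is a projective representation.

Two kinds of mapping cylinders will occur. Their descriptions also fix our signs, which are those of \cite{DGGPR20}.
\begin{enumerate}
 \item If $b$ is a label-preserving framed braid in a disc around $P_{\underline{V}}$, then $\bbI_b$ is $\Sigma_g \times [0,1]$ with the braid $b$ inside.
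 \item If $\tau_\xi$ is the Dehn twist along a simple closed curve $\xi \subset \Sigma_g \smallsetminus P_{\underline{V}}$, then $\bbI_{\tau_\xi}$ is obtained from the identity cylinder by surgery along $\xi \times \{ \frac 12 \}$, with framing $-1$ relative to the surface \cite{L62}.
\end{enumerate}

\section{The two projective representations}\label{S:representations}

In this section we recall the definitions of $\phi$, $\repX$, and $\repL$. We draw the standard surface around the diagram of $\phi$, so that all three can be seen in Figure~\ref{F:main}.

\subsection{The intertwiner}\label{SS:phi}

Set
\[
 U := \coend^{\otimes g} \otimes V^* = \coend^{\otimes g} \otimes V_m^* \otimes \ldots \otimes V_1^*,
\]
and identify $\spL$ with $\calC(\one,U)$ by $\ell \mapsto (\ell \otimes \id_{V^*}) \circ \coev_V$. An automorphism $A$ of $U$ then acts on $\spL$ by composition, and defines a class $[A] \in \PGL(\spL)$. The factors $\coend$ of $U$ are numbered $g,\ldots,1$ from left to right. We write $\calS_j$ and $\calT_j$ for the automorphisms of $U$ given by $\calS$ and $\calT$ on factor $j$.

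Let $\calR^{(g)}$ consist of $g$ nested copies of $\calR$, which means that $\calR^{(0)} = \id_\one$ and $\calR^{(g)} = (\id_\coend \otimes \calR^{(g-1)} \otimes \id_\coend) \circ \calR$. The map $\phi : \spX \to \spL$ is given by
\begin{equation}\label{E:phi}
 \phi(x') := (x' \otimes \id_U) \circ (\id_V \otimes \calR^{(g)} \otimes \id_{V^*}) \circ \coev_V.
\end{equation}
It is bijective because $\calR$ is non-degenerate.

Draw \eqref{E:phi} as a planar bichrome graph $G(x')$, using $m$ nested blue cups for $\coev_V$, and two nested red cups ending on two bichrome coupons for each copy of $\calR$. Cutting the outer cup of each red pair and using \eqref{E:coalgebra}, we get
\begin{equation}\label{E:G}
 F_\Lambda(G(x')) = \phi(x').
\end{equation}
We call the $g$ bichrome coupons which are not attached to $x'$ \textit{output coupons}. Just below their level, the right-hand halves of the cups form a row of parallel strands
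\begin{equation}\label{E:row}
 X_g^*, \ X_g, \ \ldots, \ X_1^*, \ X_1, \ V_m^*, \ \ldots, \ V_1^*,
\end{equation}
where $X_j$ stands for the label of the $j$th red component.

\subsection{The representation defined by the TQFT}\label{SS:repX}

Let $T'(x')$ be obtained from $G(x')$ by replacing every output coupon with a red cap. Draw it in a rectangle, with its $m$ blue ends on the top side, and punch a hole under each cap, above the row~\eqref{E:row}. Thickening the punched rectangle gives a genus $g$ handlebody $M' \subset S^3$ containing $T'(x')$. We take its boundary as $\Sigma_g$, and the ends of $T'(x')$ as $P_{\underline{V}}$. The closure $M$ of $S^3 \smallsetminus M'$ is regarded as a cobordism from $\varnothing$ to $\Sigma_g$, and $M'$ as a cobordism from $\Sigma_g$ to $\varnothing$.

\begin{figure}[t]
 \centering
 \begin{tikzpicture}[scale=0.98, every node/.style={font=\scriptsize},
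   rd/.style={red,thick}, bl/.style={blue,thick}]
  % the handlebody M'
  \filldraw[fill=black!8,draw=black!50] (-0.7,-2.1) rectangle (10.3,2.4);
  \foreach \xc in {4.2,6.8}
   {\filldraw[fill=white,draw=black] (\xc,1.1) circle (0.45);}
  % the graph T'(x')
  \draw[bl,rounded corners=8pt] (0,1.3) -- (0,-1.8) -- (8.8,-1.8) -- (8.8,3.7);
  \foreach \xa/\xb/\yd in {2.2/3.4/-0.6, 1.8/5.0/-0.9, 1.1/6.0/-1.2, 0.7/7.6/-1.5}
   {\draw[rd,rounded corners=8pt] (\xa,0.5) -- (\xa,\yd) -- (\xb,\yd) -- (\xb,1.1);}
  \foreach \xc in {0.9,2.0}
   {\draw[bl] (\xc,0.75) -- node[right] {$\coend$} (\xc,1.3);
    \filldraw[fill=white,draw=black] (\xc-0.4,0.5) rectangle (\xc+0.4,0.75);}
  \filldraw[thick,fill=white,draw=blue] (-0.3,1.3) rectangle (2.4,1.85);
  \node at (1.05,1.575) {$x'$};
  % the clasps
  \foreach \xc in {4.2,6.8}
   {\draw[rd] (\xc+0.8,1.1) arc (0:180:0.8);
    \draw[black!8,line width=5pt] (\xc-0.2,1.65) -- (\xc-0.2,2.1);
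    \draw[rd] (\xc-0.2,2.9) -- (\xc-0.2,1.2) arc (180:360:0.2) -- (\xc+0.2,1.5);
    \draw[rd,dotted] (\xc+0.2,1.5) -- (\xc+0.2,2.4);
    \draw[rd] (\xc+0.2,2.4) -- (\xc+0.2,2.9);
    \draw[bl] (\xc,3.15) -- node[right] {$\coend$} (\xc,3.7);
    \filldraw[fill=white,draw=black] (\xc-0.4,2.9) rectangle (\xc+0.4,3.15);}
  % the rest of T(y)
  \fill[blue] (8.8,2.4) circle (0.06);
  \draw[bl] (6.45,4.2) -- node[right] {$Q$} (6.45,4.7);
  \filldraw[thick,fill=white,draw=blue] (3.7,3.7) rectangle (9.2,4.2);
  \node at (6.45,3.95) {$y$};
  \filldraw[thick,fill=white,draw=blue] (6.1,4.7) rectangle (6.8,5.15);
  \node at (6.45,4.925) {$\pi$};
  % discs
  \draw[dashed,rounded corners=3pt] (4.2,0.65) -- (4.2,0.25) -- (6.6,0.25) -- (6.6,0.7);
  \draw[dashed,rounded corners=3pt] (7.0,0.7) -- (7.0,0.35) -- (8.3,0.35) -- (8.3,2.4);
  \draw[dashed,rounded corners=3pt] (6.8,0.65) -- (6.8,0.1) -- (9.3,0.1) -- (9.3,2.4);
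  \node[above] at (5.5,0.25) {$\alpha_2$};
  \node[left] at (8.35,2.05) {$\gamma_1$};
  \node[right] at (9.3,2.05) {$\delta_{1,1}$};
  % labels
  \node[left] at (3.45,-0.15) {$X_2^*$};
  \node[left] at (5.05,-0.15) {$X_2$};
  \node[left] at (6.05,-0.15) {$X_1^*$};
  \node[left] at (7.65,-0.15) {$X_1$};
  \node[left] at (8.85,-0.15) {$V_1^*$};
  \node at (9.7,-1.7) {$M'$};
  \node at (1.05,3.4) {$M$};
 \end{tikzpicture}
 \caption{The graphs $T'(x') \subset M'$ and $T(y) \subset M$ for $g=2$ and $m=1$. The handlebody $M'$ is shaded, and dotted edges run behind it. Dashed arcs are discs in $M'$ seen edge-on, named after their boundaries. The curves $\beta_2$ and $\beta_1$ are the rims of the holes.}
 \label{F:main}
\end{figure}

By \cite[Prop.~4.17]{DGGPR19}, the linear map
\[
 \Phi' : \spX \to \TQFT(\bSigma), \qquad x' \mapsto [M',T'(x'),0]
\]
is an isomorphism. The representation $\repX$ is defined by
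\begin{equation}\label{E:repX}
 \repX(f^{-1}) := \bigl[ (\Phi')^{-1} \circ \TQFT(\bbI_f) \circ \Phi' \bigr].
\end{equation}

\subsection{The representation defined by Lyubashenko}\label{SS:repL}

A \textit{block} is a set of consecutive strands of the row \eqref{E:row}. Take a horizontal segment crossing exactly these strands, and prolong its ends upwards, avoiding $T'(x')$, until each reaches a hole or the top side. The thickening of this arc is a disc in $M'$, whose boundary is a simple closed curve in $\Sigma_g$. For $1 \leq i \leq m$, $1 \leq j \leq g$, and $2 \leq k \leq g$, the following table defines curves $\xi$ in this way, together with automorphisms $A(\tau_\xi)$ of $U$.
\[
 \begin{array}{lll}
  \toprule
  \text{Curve } \xi \quad & \text{Block} & A(\tau_\xi) \\
  \midrule
  \gamma_j & X_j & \calT \text{ on factor } j \\[2pt]
  \alpha_k & X_k, X_{k-1}^* & \calH \text{ on factors } k \text{ and } k-1 \\[2pt]
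  \delta_{i,j} & X_j, \ldots, V_i^* \quad & \calH_W \text{ on factor } j \text{ and } W = \coend^{\otimes j-1} \otimes V_m^* \otimes \ldots \otimes V_i^* \\
  \bottomrule
 \end{array}
\]
If $\theta_\xi$ denotes the twist of the tensor product of the block, extended by the identity on the rest of the row, then the definitions \eqref{E:T}--\eqref{E:HW} and the naturality of $\theta$ give, in all three cases,
\begin{equation}\label{E:block}
 A(\tau_\xi) \circ (i_{X_g} \otimes \ldots \otimes i_{X_1} \otimes \id_{V^*}) = (i_{X_g} \otimes \ldots \otimes i_{X_1} \otimes \id_{V^*}) \circ \theta_\xi.
\end{equation}
For a label-preserving framed braid $b$ in the top face of $M'$, we set
\[
 A(b) := \id_{\coend^{\otimes g}} \otimes F_\calC(b)^*.
\]
On $\calC(V,\coend^{\otimes g})$, this acts as $\ell \mapsto \ell \circ F_\calC(b)$. Finally, let $\beta_j$ be the rim of the $j$th hole. It bounds a disc in $M$, and it meets $\gamma_j$ in one point. We set $S_j := \tau_{\gamma_j} \tau_{\beta_j} \tau_{\gamma_j}$.

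\begin{theorem}[Lyubashenko \cite{L94,L96}]\label{T:Lyubashenko}
 The elements $b$, $\tau_{\gamma_j}$, $\tau_{\alpha_k}$, $\tau_{\delta_{i,j}}$, and $S_j$ generate $\MCG$, and there is a homomorphism $\repL$ from this group to $\PGL(\spL)$ such that
\[
 \repL(S_j) = [\calS_j], \qquad
 \repL(f^{-1}) = [A(f)] \quad \text{for } f = b, \ \tau_{\gamma_j}, \ \tau_{\alpha_k}, \ \tau_{\delta_{i,j}}.
\]
\end{theorem}

\begin{remark}
 These are the definitions of \cite[Secs.~2.3.3, 3.4 \& 4.1]{DGGPR20}, where $\tau_{\gamma_j}^{-1}$, $\tau_{\alpha_k}^{-1}$, and $\tau_{\delta_{i,j}}^{-1}$ are called $T_j$, $H_k$, and $H_{i,j}$. The usual position of the surface is recovered by moving the holes and the marked points back along the cups, until they lie below $x'$. This isotopy puts both of them in increasing order from left to right.
\end{remark}

\section{Equivalence of the two representations}\label{S:equivalence}

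In this section we pair $T'(x')$ with graphs in the complementary handlebody, and we deduce Theorem~\ref{T:main}.

\subsection{Generators}

We first trade $S_j$ for $\tau_{\beta_j}$. The braid relation $\tau_{\gamma_j} \tau_{\beta_j} \tau_{\gamma_j} = \tau_{\beta_j} \tau_{\gamma_j} \tau_{\beta_j}$ of \cite[Sec.~3.5.1]{FM12} says that $\tau_{\beta_j} = S_j^{-1} \tau_{\gamma_j} S_j$. We therefore put
\[
 A(\tau_{\beta_j}) := \calS_j^{-1} \circ \calT_j \circ \calS_j.
\]
Let $\Gamma$ be the set of all braids $b$ as above, including the trivial one $1$, and of the Dehn twists along the curves $\alpha_k$, $\beta_j$, $\gamma_j$, and $\delta_{i,j}$. By Theorem~\ref{T:Lyubashenko}, the set $\Gamma$ generates $\MCG$, and
\begin{equation}\label{E:repL}
 \repL(f^{-1}) = [A(f)] \quad \text{for every } f \in \Gamma.
\end{equation}

\subsection{The Heegaard pairing}

Fix an epimorphism $\pi : Q \to \one$ with $Q$ projective. For $y \in \calC(U,Q)$, let $T(y) \subset M$ be the graph shown in Figure~\ref{F:main}. One red cup passes through each hole, with its left leg in front of $M'$ and its right leg behind, and ends on a bichrome coupon above $M'$. The blue edges of these coupons and those of the marked points run straight up to a coupon $y$, which is followed by a coupon $\pi$. Since $Q$ is projective, $(M,T(y),0)$ defines a linear form $\langle \,\cdot\, , y \rangle$ on $\TQFT(\bSigma)$. We write $\bfS := \calS^{\otimes g} \otimes \id_{V^*}$.

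\begin{proposition}\label{P:pairing}
 For every $f \in \Gamma$ there exists $\kappa_f \in \Bbbk^\times$ such that
 \[
  \bigl\langle \TQFT(\bbI_f)(\Phi'(x')), y \bigr\rangle = \kappa_f \, \rmt_Q \bigl( y \circ \bfS \circ A(f) \circ \phi(x') \circ \pi \bigr)
 \]
 for all $x' \in \spX$ and $y \in \calC(U,Q)$.
\end{proposition}

\begin{proof}
 The left-hand side is the invariant of $M \cup \bbI_f \cup M'$, whose integer does not depend on $x'$ or $y$. We will show that this manifold is $S^3$, and that the part of its graph below the coupon $y$ is sent by $F_\Lambda$ to $\bfS \circ A(f) \circ \phi(x')$. The claim then follows from \eqref{E:sphere}, by cutting the edge labeled by $Q$.

 For $f = 1$, the part below $y$ is $G(x')$ with each output coupon replaced by a \textit{clasp}, made of a red cap of $T'(x')$ and of a red cup of $T(y)$ with its coupon. Pull the bottom of the cup out to the right, behind the cap, and enclose the rest of the clasp in a ball. When the cap is labeled by $X$ and the cup by $Y$, the content of the ball is
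 \[
  (\ev_X \otimes i_Y) \circ \bigl( \id_{X^*} \otimes (c_{Y^*,X} \circ c_{X,Y^*}) \otimes \id_Y \bigr)
  = (\epsilon \otimes \id_\coend) \circ \Omega \circ (i_X \otimes i_Y),
 \]
 by \eqref{E:coalgebra} and \eqref{E:Omega}. Remark~\ref{R:red} lets us use the right-hand side. If we cut the cup at its bottom, then $F_\Lambda$ feeds $\Lambda$ into the second input of $\Omega$. By \eqref{E:S}, this means that
 \begin{equation}\label{E:clasp}
  \text{a clasp may be replaced by an output coupon followed by } \calS.
 \end{equation}
 Together with \eqref{E:G}, this gives the value $\bfS \circ \phi(x')$.

 For $f = b$, the braid is inserted in the blue strands above $M'$. It runs downwards, from $M$ to $M'$, so it appears rotated by a half turn and contributes $F_\calC(b)^*$ on $V^*$. This is $A(b)$, which commutes with $\bfS$.

 For $f = \tau_\xi$, the curve $\xi$ bounds a disc in $M'$ or in $M$. The manifold is thus obtained from $S^3$ by $(-1)$-surgery along the boundary of an embedded disc. Such a surgery returns $S^3$, with a positive full twist inserted in the ribbons crossing the disc \cite[Sec.~9.H]{R76}. There are two cases.
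 \begin{itemize}
  \item If $\xi$ is $\alpha_k$, $\gamma_j$, or $\delta_{i,j}$, then the disc lies in $M'$, and the twist is $\theta_\xi$, just below the clasps. After applying \eqref{E:clasp}, we move it through the output coupons by \eqref{E:block} and Remark~\ref{R:red}. The value is $\bfS \circ A(f) \circ \phi(x')$.
  \item If $\xi = \beta_j$, then the disc lies in $M$, and it meets the graph once, in the $j$th cup of $T(y)$. We push the twist up this cup and through its coupon by \eqref{E:T} and Remark~\ref{R:red}, and then we apply \eqref{E:clasp}. The value is $\calT_j \circ \bfS \circ \phi(x') = \bfS \circ A(f) \circ \phi(x')$. \qedhere
 \end{itemize}
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
 Let $f \in \Gamma$ and $x' \in \spX$, and define $x'' \in \spX$ by $\Phi'(x'') = \TQFT(\bbI_f)(\Phi'(x'))$. Applying Proposition~\ref{P:pairing} to the pairs $(1,x'')$ and $(f,x')$, we find
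 \[
  \kappa_1 \, \rmt_Q \bigl( y \circ \bfS \circ \phi(x'') \circ \pi \bigr)
  = \kappa_f \, \rmt_Q \bigl( y \circ \bfS \circ A(f) \circ \phi(x') \circ \pi \bigr)
 \]
 for every $y \in \calC(U,Q)$. Since $\rmt$ is non-degenerate, $\bfS$ is invertible, and $\pi$ is an epimorphism, it follows that
 \[
  \phi(x'') = \kappa_1^{-1} \kappa_f \, A(f) \circ \phi(x').
 \]
 The scalar does not depend on $x'$, so \eqref{E:repX} yields
 \begin{equation}\label{E:result}
  \phi \circ \repX(f^{-1}) \circ \phi^{-1} = [A(f)].
 \end{equation}
 By \eqref{E:repL}, the homomorphisms $\phi \circ \repX(\,\cdot\,) \circ \phi^{-1}$ and $\repL$ agree on a generating set. They are therefore equal.
\end{proof}

\begin{remark} ~
 \begin{enumerate}
  \item The case $f = 1$ of Proposition~\ref{P:pairing} shows by itself that $\Phi'$ is injective. Hence all we need to know about the state space is that its dimension is that of $\spX$, which is \cite[Thm.~1.1]{DGGPR19}.
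  \item Like the original proof, the argument also establishes the existence of $\repL$, given the generating set and the genus one relation $(\calS\calT)^3 \propto \calS^2$ of \cite{L95}. Indeed, \eqref{E:result} was obtained without using $\repL$. The relation can be rewritten as $\calT^{-1} \calS^{-1} \calT^{-1} \propto \calS \calT \calS^{-1}$, so $\phi \circ \repX(S_j) \circ \phi^{-1}$ is given on factor $j$ by
  \[
   \calT^{-1} (\calS^{-1} \calT^{-1} \calS) \calT^{-1} \propto \calS.
  \]
  Thus $\phi \circ \repX(\,\cdot\,) \circ \phi^{-1}$ is a homomorphism taking all the values prescribed in Theorem~\ref{T:Lyubashenko}.
 \end{enumerate}
\end{remark}

\end{document}
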